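\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[T]{Definition}
\newtheorem{Remark}[T]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Expanding measures without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Pinheiro's theorem that, for a
non-flat map and an expanding reference measure with a regular Jacobian,
almost every point lies in the basin of one of finitely many absolutely
continuous ergodic invariant probabilities. The expansion is only assumed
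along a subsequence of times.

The proof uses neither induced maps nor entropy. An exponential moment bound
shows that the limiting distributions of a typical orbit at its hyperbolic
times are dominated by the reference measure. Existence, ergodicity and
finiteness all follow from this bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a direct construction of absolutely continuous invariant
measures for non-uniformly expanding maps. It works with the orbit of a
single typical point, and so it needs no relation between the times at which
different orbits expand.

Keller \cite{Ke} obtained such measures for interval maps with negative
Schwarzian derivative and positive upper Lyapunov exponent. In any dimension,
Alves, Bonatti and Viana \cite{ABV} obtained them when the expansion rate has
positive \emph{lower} limit. They push Lebesgue measure forward at hyperbolic
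times, where its density stays bounded, and average. If only the
\emph{upper} limit is positive, each orbit has many hyperbolic times in
$[1,n]$ for infinitely many $n$. But these $n$ depend on the orbit, and it is
no longer clear that the averages keep any mass (see the survey \cite{CLP}).

Pinheiro overcame this difficulty, first for Lebesgue measure \cite{Pi06} and
then for general reference measures \cite{Pi11}. The proof in \cite{Pi11}
constructs nested sets, analyses the attractors of the ergodic components,
passes to an iterate, builds an induced Markov map, finds an invariant density
for it and shows that the inducing time is integrable. For Lebesgue measure,
other inducing constructions are given in \cite{ADL,ADLP}. In related smooth
settings, Burguet \cite{Bu} and Delplanque \cite{De} use empirical measures
along selected times instead. They bound the entropy of the limits from below
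and get absolute continuity from the entropy formula.

We also use empirical measures along selected times, but we bound them
directly. The density estimate of \cite{ABV} remains true with a continuous
weight at the starting point, and in this form it can be iterated. The result
is that visits to a region at well separated hyperbolic times are no more
likely than successes in independent trials. Hence, for almost every orbit,
\emph{every} limit of the empirical measures at hyperbolic times has bounded
density. We may then choose the subsequence to suit the orbit, and the upper
limit causes no trouble.

\subsection{Statement of main results}

All measures are finite Borel measures and all maps are Borel. A measure $\mu$
is \emph{$f$-non-singular} if $f_*\mu\ll\mu$. A Borel set $Y$ is
\emph{invariant} if $f^{-1}(Y)=Y$. The \emph{basin} $\mathcal B(\nu)$ of a
probability $\nu$ is the invariant set of those $x$ for which
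$\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}\to\nu$ in the weak$^*$ topology.

\subsubsection{Expanding sets and measures}
Let $M$ be a compact Riemannian manifold without boundary, and let
$f:M\to M$ be a local $C^{1+\alpha}$ diffeomorphism outside a set $\cc$. Write
$d(x)=\dist(x,\cc)$, with $d\equiv1$ if $\cc=\emptyset$. For
$0<\varepsilon<1$ put $d_\varepsilon(x)=d(x)$ if $d(x)\le\varepsilon$, and
$d_\varepsilon(x)=1$ otherwise.

The map $f$ is \emph{non-flat} if there are $B\ge1$, $\beta>0$ and
$0<\gamma\le1$ such that, whenever $\dist(x,y)<d(x)/2$,
\begin{gather}
B^{-1}d(x)^{\beta}\le\|Df(x)v\|\le B\,d(x)^{-\beta}
   \quad\text{for all unit }v\in T_xM,\tag{C.1}\\
\big|\log\|Df(x)^{-1}\|-\log\|Df(y)^{-1}\|\big|
   \le B\,d(x)^{-\beta}\dist(x,y)^{\gamma}.\tag{C.2}
\end{gather}
An $f$-non-singular measure $\mu$ with $\mu(\cc)=0$ is \emph{$f$-non-flat} if
it has an almost everywhere finite and positive Jacobian $J$ such that
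\begin{equation}
|\log J(x)-\log J(y)|\le B\,d(x)^{-\beta}\dist(x,y)^{\gamma}\tag{C.3}
\end{equation}
for almost all $x,y$ with $\dist(x,y)<d(x)/2$. Being a Jacobian means that
$\mu(f(A))=\int_AJ\,d\mu$ for every Borel set $A$ on which $f$ is injective.
The definitions in \cite{Pi11} are the case $\gamma=1$.

\begin{Definition}[Expanding sets and measures]
A positively invariant set $\ch$ is \emph{$\lambda$-expanding} if
\begin{equation}\label{expansion}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
   \log\|Df(f^j(x))^{-1}\|^{-1}>\lambda\qquad\text{for all }x\in\ch,
\end{equation}
and for every $\tau>0$ there is $0<\varepsilon<1$ such that
\begin{equation}\label{slow}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
   -\log d_\varepsilon(f^j(x))\le\tau\qquad\text{for all }x\in\ch.
\end{equation}
An $f$-non-singular measure is \emph{$\lambda$-expanding} if it gives full
measure to such a set.
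\end{Definition}

\begin{maintheorem}[Pinheiro \cite{Pi11}]\label{ThmA}
Let $f$ be non-flat, let $\lambda>0$, and let $\mu$ be $f$-non-flat and
$\lambda$-expanding. Then there are finitely many ergodic $f$-invariant
probabilities $\nu_1,\dots,\nu_s\ll\mu$ such that
$\mathcal B(\nu_1)\cup\dots\cup\mathcal B(\nu_s)$ has full $\mu$-measure.
\end{maintheorem}

\subsubsection{Good times}
Only three properties of hyperbolic times matter. Let $X$ be a compact,
locally connected metric space, $f:X\to X$ a map and $\mu$ a measure on $X$.

\begin{Definition}[Good times]\label{good}
Borel sets $H_1,H_2,\ldots\subset X$ form a \emph{system of good times at
scale $\delta>0$} if there are $K\ge1$ and $r_n\to0$ with the following
properties.
\begin{itemize}
\item[(G1)] $f^k(H_n)\subset H_{n-k}$ for $0<k<n$.
\item[(G2)] Each $x\in H_n$ has an open neighborhood $V_n(x)$, of diameter at
most $r_n$, which $f^n$ maps homeomorphically onto the ball
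$B_\delta(f^n(x))$.
\item[(G3)] For each $V_n(x)$ there is $b>0$ such that
$b\,\mu(A)\le\mu(f^n(A))\le Kb\,\mu(A)$ for all Borel sets $A\subset V_n(x)$.
\end{itemize}
A point $x$ has \emph{frequent good times} if
$\limsup_n\frac1n\#\{1\le j\le n\,;\,x\in H_j\}>0$.
\end{Definition}

\begin{maintheorem}[Invariant measures from good times]\label{ThmB}
Suppose that $\mu$ is $f$-non-singular, that $f$ is continuous on an open set
of full measure, and that $(H_n)$ is a system of good times at scale $\delta$.
Cover $X$ by $N$ connected open sets of diameter less than $\delta$. Then
there are at most $N$ ergodic $f$-invariant probabilities $\nu_i\ll\mu$ whose
basins together contain $\mu$-almost every point with frequent good times.
\end{maintheorem}

The Markov structures of \cite{Pi11} have other uses, such as lifting
invariant measures and estimating correlations. We do not construct them here.

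\subsection{Overview of the paper}

Section~\ref{SecEmp} proves the bound on empirical measures, which is the new
step. Section~\ref{SecErg} deduces Theorem~\ref{ThmB}. In
Section~\ref{SecExp} we check that hyperbolic times are good times, which
gives Theorem~\ref{ThmA}. That material is standard and goes back to
\cite{Al,ABV}; we include a proof for completeness. Section~\ref{SecApp}
records two further cases. Beyond basic measure theory and path lifting, the
only result we use is Birkhoff's ergodic theorem.

\section{Empirical measures at good times}\label{SecEmp}

Assume the hypotheses of Theorem~\ref{ThmB}. Fix a connected open set
$D\subset X$ of diameter less than $\delta$, and define
\[
E_n=H_n\cap f^{-n}(D),\qquad
\eta_n(x)=\frac1n\sum_{j=1}^n\one_{E_j}(x)\,\delta_{f^j(x)}.
\]
By (G1), $f^k(E_n)\subset E_{n-k}$ for $0<k<n$.

\begin{Proposition}[Domination]\label{domination}
Let $Y$ be an invariant set with $\mu(Y\cap D)>0$. For $\mu$-almost every
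$x\in X$, every weak$^*$ accumulation point $\eta$ of $(\eta_n(x))_n$
satisfies
\[
\eta\le\frac{4K}{\mu(Y\cap D)}\,\mu|_Y .
\]
\end{Proposition}

Note that $x$ is not required to belong to $Y$. This is what will give
ergodicity.

For the two lemmas below, fix a continuous function $\varphi:X\to(0,1]$ and
set
\[
p=\frac{2K}{\mu(Y\cap D)}\int_Y\varphi\,d\mu>0 .
\]
Since $\log\varphi$ is uniformly continuous, there is $L\ge1$ such that
$\sup_W\varphi\le2\inf_W\varphi$ whenever $W$ has diameter at most $r_n$ for
some $n\ge L$. The first lemma is a weighted form of the density bound of
\cite{ABV}.

\begin{Lemma}\label{onestep}
For every $n\ge L$ and every Borel function $\psi\ge0$,
\[
\int_{E_n}\varphi\cdot(\psi\circ f^n)\,d\mu\le p\int\psi\,d\mu .
\]
\end{Lemma}

\begin{proof}
If $x\in E_n$, then $D\subset B_\delta(f^n(x))$. So $f^n$ maps the open set
$W=V_n(x)\cap f^{-n}(D)\ni x$ homeomorphically onto $D$. Let $W,W'$ be two
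such sets. The inverse branches $D\to W$ and $D\to W'$ agree exactly on
$f^n(W\cap W')$, which is therefore both closed and open in $D$. As $D$ is
connected, $W$ and $W'$ are equal or disjoint. Thus $E_n$ is covered by
countably many disjoint sets $W$.

Since $Y$ is invariant, $f^n(Y\cap W)=Y\cap D$. The two inequalities in (G3)
give
\[
\int_W\psi\circ f^n\,d\mu\le\frac1b\int\psi\,d\mu
\qquad\text{and}\qquad
\frac1b\le K\,\frac{\mu(Y\cap W)}{\mu(Y\cap D)} .
\]
Also $\mu(Y\cap W)\sup_W\varphi\le2\int_{Y\cap W}\varphi\,d\mu$. Hence
\[
\int_W\varphi\cdot(\psi\circ f^n)\,d\mu
\le\frac{2K}{\mu(Y\cap D)}\int_{Y\cap W}\varphi\,d\mu\int\psi\,d\mu ,
\]
and we sum over $W$.
\end{proof}

The passage from product moments to an exponential moment in the next proof is
the usual one for Chernoff bounds without independence \cite{PS,IK}.

\begin{Lemma}\label{lln}
For $\mu$-almost every $x\in X$,
$\ \limsup_n\int\varphi\,d\eta_n(x)\le2p$.
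\end{Lemma}

\begin{proof}
Put $\xi_j=\one_{E_j}\cdot(\varphi\circ f^j)$, so that $0\le\xi_j\le1$ and
$\int\varphi\,d\eta_n(x)=\frac1n\sum_{j=1}^n\xi_j(x)$. We claim that
\begin{equation}\label{moments}
\int\varphi\,\xi_{j_1}\cdots\xi_{j_k}\,d\mu\le p^k\int\varphi\,d\mu
\qquad\text{if }j_1\ge L\text{ and }j_{i+1}-j_i\ge L\text{ for all }i .
\end{equation}
Indeed, (G1) gives $\xi_j\le\xi_{j-j_1}\circ f^{j_1}$ for $j>j_1$. So the
integrand is at most
\[
\one_{E_{j_1}}\,\varphi\cdot(\psi\circ f^{j_1}),\qquad\text{where }
\psi=\varphi\,\xi_{j_2-j_1}\cdots\xi_{j_k-j_1}.
\]
By Lemma~\ref{onestep} its integral is at most $p\int\psi\,d\mu$, and
\eqref{moments} follows by induction on $k$.

Fix $0\le a<L$ and let $S^a_m=\sum_{i=1}^m\xi_{a+iL}$. We have $2^t\le1+t$ on
$[0,1]$. Expanding the product and applying \eqref{moments} to each term,
\[
\int\varphi\,2^{S^a_m}\,d\mu
\le\int\varphi\prod_{i=1}^m(1+\xi_{a+iL})\,d\mu
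\le(1+p)^m\int\varphi\,d\mu .
\]
As $1+p<4^p$, the function $\varphi\sum_m2^{S^a_m-2pm}$ is integrable, hence
finite almost everywhere. So, at almost every point, $S^a_m\le2pm$ for all
large $m$ and all $0\le a<L$. At such a point, for large $n$,
\[
\sum_{j=1}^n\xi_j\le L+\sum_{a=0}^{L-1}S^a_{\lfloor n/L\rfloor}\le L+2pn .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{domination}]
Apply Lemma~\ref{lln} to a countable, uniformly dense family of continuous
functions $\varphi:X\to(0,1]$. For $x$ outside a single null set, every
accumulation point $\eta$ satisfies
\[
\int\varphi\,d\eta\le\frac{4K}{\mu(Y\cap D)}\int_Y\varphi\,d\mu
\]
for all $\varphi$ in the family. By approximation and scaling this holds for
all continuous $\varphi\ge0$, which gives the inequality between the measures.
\end{proof}

\section{Ergodic components}\label{SecErg}

An \emph{ergodic component} of $\mu$ is an invariant set $U$ of positive
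measure such that $\mu(Y)=0$ or $\mu(U\setminus Y)=0$ for every invariant set
$Y\subset U$. We show that each member of the cover accounts for at most one
ergodic component and one invariant probability. Taking the absolutely
continuous part of a limit measure, as in Step~2, is an idea from \cite{ABV}.

\begin{proof}[\bf Proof of Theorem~\ref{ThmB}]
For each member $D$ of the cover, let $G_D$ be the set of points $x$ for which
the total mass of $\eta_n(x)$ does not tend to zero. For such $x$ the sequence
$(\eta_n(x))_n$ has a non-zero accumulation point. The cover is finite, so
every point with frequent good times lies in some $G_D$. It is therefore
enough to fix $D$ with $\mu(G_D)>0$ and to find an ergodic invariant
probability $\nu\ll\mu$ whose basin contains almost all of $G_D$.

Let $U\supset G_D$ be the invariant set of points whose orbits visit $D$
infinitely often. An invariant set $Y\subset U$ is contained in
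$\bigcup_nf^{-n}(Y\cap D)$. By non-singularity, $\mu(Y)>0$ implies
$\mu(Y\cap D)>0$. Thus Proposition~\ref{domination} applies to every invariant
subset of $U$ of positive measure.

\smallskip\noindent\emph{Step 1: $U$ is an ergodic component.}
Suppose that $U$ splits into disjoint invariant sets $Y$ and $Y'$ of positive
measure. Choose $x\in G_D$ satisfying the conclusion of
Proposition~\ref{domination} for both. Then a non-zero accumulation point of
$(\eta_n(x))_n$ is carried by $Y$ and also by $Y'$, which is impossible.

\smallskip\noindent\emph{Step 2: there is an invariant probability
$\nu\ll\mu|_U$.}
Choose $x\in G_D$ satisfying the conclusion of Proposition~\ref{domination}
for $Y=U$. Choose $n_k\to\infty$ such that
\[
\eta_{n_k}(x)\to\eta\ne0\qquad\text{and}\qquad
\frac1{n_k}\sum_{j=1}^{n_k}\delta_{f^j(x)}\to\omega .
\]
Then $\eta\le\omega$ and $\eta\ll\mu|_U$. Let $\omega_0$ be the absolutely
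continuous part of $\omega$ with respect to $\mu|_U$. It is the largest measure
that is $\le\omega$ and $\ll\mu|_U$. In particular $\omega_0\ge\eta$, so
$\omega_0\ne0$.

Let $O$ be an open set of full $\mu$-measure on which $f$ is continuous. For
continuous $\varphi\ge0$, the function $\one_O\cdot(\varphi\circ f)$ is lower
semicontinuous. Since $\omega_0$ is carried by $O$,
\[
\int\varphi\circ f\,d\omega_0\le\int_O\varphi\circ f\,d\omega
\le\liminf_k\frac1{n_k}\sum_{j=1}^{n_k}\varphi(f^{j+1}(x))
=\int\varphi\,d\omega .
\]
So $f_*\omega_0\le\omega$. Moreover $f_*\omega_0\ll f_*(\mu|_U)\ll\mu|_U$,
because $\mu$ is non-singular and $U$ is invariant. By maximality
$f_*\omega_0\le\omega_0$. These two measures have the same mass, so they are
equal. Take $\nu=\omega_0/\omega_0(X)$.

\smallskip\noindent\emph{Step 3: the basin of $\nu$.}
By Step~1, every invariant set is null or conull for $\mu|_U$, hence also for
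$\nu$. So $\nu$ is ergodic, and Birkhoff's theorem gives
$\nu(\mathcal B(\nu))=1$. The invariant set $\mathcal B(\nu)\cap U$ thus has
positive $\mu$-measure. By Step~1 it contains almost all of $U$, and so almost
all of $G_D$.
\end{proof}

\section{Expanding measures}\label{SecExp}

We return to the manifold $M$. The following proposition is the basic fact
about hyperbolic times \cite{Al,ABV}. We combine expansion and recurrence in a
single function, so that Pliss's argument \cite{Pl} is needed only once.

\begin{Proposition}[Hyperbolic times are good times]\label{hyp}
Let $f$ be non-flat, let $\mu$ be $f$-non-flat, and let $\ch$ be a
$\lambda$-expanding set with $\lambda>0$. Then there is a system of good times
for which every point of $\ch$ has frequent good times.
\end{Proposition}

\begin{proof}
Let $c=\lambda/4$ and $T=\max\{1,\beta/\gamma\}$. Take $\varepsilon$ from
\eqref{slow} with $\tau=c/T$. Define
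\[
\chi(x)=-\log\|Df(x)^{-1}\|+T\log d_\varepsilon(x)\quad\text{if }d(x)>0,
\]
and $\chi(x)=-\infty$ otherwise. By (C.1) and $T\ge\beta$, we have
$\chi\le\Gamma:=\log(B\varepsilon^{-\beta})$. The Borel sets
\[
H_n=\Big\{x\in M\,;\ \sum_{i=1}^{k}\chi(f^{n-i}(x))\ge2ck
   \ \text{ for all }1\le k\le n\Big\}
\]
clearly satisfy (G1).

\smallskip\noindent\emph{Frequency.}
For $x\in\ch$ let $s_n=\sum_{j=0}^{n-1}(\chi(f^j(x))-2c)$, with $s_0=0$. By
\eqref{expansion} and \eqref{slow}, these numbers are finite and
$\limsup s_n/n>c$. The running maximum $\max_{m\le n}s_m$ can increase at time
$n$ only if $x\in H_n$, and then by at most $\Gamma$. Hence
$s_n\le\Gamma\,\#\{1\le j\le n\,;\,x\in H_j\}$, and $x$ has frequent good
times.

\smallskip\noindent\emph{Balls along the orbit.}
Fix $\delta>0$ smaller than $\varepsilon/8$ and than the injectivity radius of
$M$, and such that $B(2\delta)^\gamma(2/\varepsilon)^\beta\le c$. Given
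$x\in H_n$, write
\[
x_k=f^{n-k}(x),\qquad
\rho_k=\delta\prod_{i=1}^ke^c\|Df(x_i)^{-1}\|,\qquad
Q_k=B_{\rho_k}(x_k)\qquad(0\le k\le n).
\]
Let $1\le k\le n$ and $t=d_\varepsilon(x_k)\in(0,1]$. The definition of $H_n$
and the bound $d_\varepsilon\le1$ give
\[
\rho_k\le\delta\,e^{-ck}\,t^{T}.
\]
As $d(x_k)\ge\varepsilon t$ and $\rho_k\le\delta t$, all
$y,z\in\overline{Q_k}$ satisfy $d(y)\ge\varepsilon t/2$ and
$\dist(y,z)<d(y)/2$. So (C.2) and (C.3) apply. They show that the oscillation
of $\log\|Df^{-1}\|$ and the essential oscillation of $\log J$ on
$\overline{Q_k}$ are at most
\begin{equation}\label{osc}
B(\varepsilon t/2)^{-\beta}(2\rho_k)^\gamma
\le c\,e^{-\gamma ck}\,t^{\gamma T-\beta}\le c\,e^{-\gamma ck}.
\end{equation}

\smallskip\noindent\emph{Property (G2).}
By \eqref{osc}, $\|Df^{-1}\|\le\rho_k/\rho_{k-1}$ on $\overline{Q_k}$. Lift a
radial geodesic of $Q_{k-1}$ through $f$, starting at $x_k$. The geodesic has
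length less than $\rho_{k-1}$, so the lift has length less than $\rho_k$ and
cannot reach $\partial Q_k$. Hence the whole geodesic lifts. Since $f$ is a
local diffeomorphism near $\overline{Q_k}$, the endpoints of the lifts define
a continuous map $g_k:Q_{k-1}\to Q_k$ with $f\circ g_k=\mathrm{id}$ and
$g_k(x_{k-1})=x_k$, and $g_k$ is a homeomorphism onto an open set. Thus
\[
V_n(x)=g_n\circ\dots\circ g_1(Q_0)
\]
satisfies (G2) with $r_n=2\delta e^{-cn}$, and $f^{n-k}(V_n(x))\subset Q_k$
for all $k$.

\smallskip\noindent\emph{Property (G3).}
By \eqref{osc} there are $b_k>0$ such that $b_k\le J\le K_kb_k$ almost
everywhere on $Q_k$, where $K_k=\exp(c\,e^{-\gamma ck})$. If $A\subset V_n(x)$
is Borel, then $f$ is injective on the Borel set $f^{n-k}(A)\subset Q_k$, so
\[
b_k\,\mu(f^{n-k}(A))\le\mu(f^{n-k+1}(A))\le K_kb_k\,\mu(f^{n-k}(A)).
\]
Chaining these inequalities for $k=1,\dots,n$ gives (G3), with
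$b=b_1\cdots b_n$ and $K=\prod_{k\ge1}K_k<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThmA}]
Let $\ch$ be a $\lambda$-expanding set of full measure. By \eqref{slow}, $\ch$
lies in the open set $\{d>0\}$, on which $f$ is continuous. By
Proposition~\ref{hyp}, almost every point has frequent good times. Now apply
Theorem~\ref{ThmB} with any finite cover of $M$ by balls of radius $\delta/3$.
\end{proof}

\section{Applications}\label{SecApp}

\begin{Remark}[The case $\lambda=0$]
Let $\mu$ be $f$-non-flat and carried by a $0$-expanding set $\ch$. For each
$m\ge1$, the points of $\ch$ that satisfy \eqref{expansion} with $\lambda=1/m$
form a $(1/m)$-expanding set. Proposition~\ref{hyp} and Theorem~\ref{ThmB} do
not require this set to have full measure. So countably many basins of ergodic
absolutely continuous probabilities cover almost all of $M$, as is also noted
in \cite{Pi11}.
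\end{Remark}

\begin{Remark}[Zooming measures]
Definition~\ref{good} is modelled on the zooming times of \cite{Pi11}, and
(G1) is one half of the coherence condition of \cite{Pi18}. Theorem~\ref{ThmB}
applies to zooming measures with bounded distortion on locally connected
spaces, provided that the sets of zooming times are Borel and the diameters of
the pre-balls tend to zero uniformly with their order. The continuity
hypothesis holds because $f$ is continuous on the zooming pre-balls of order at
least two. The proof needs no summability of the contraction rates, and good
times need not be closed under concatenation.
\end{Remark}

\end{document}
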